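\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Focal quadrics of arbitrary rank]{Varieties with degenerate Gauss
image and focal quadrics of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

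\begin{abstract}
We study varieties of Gauss rank $r$ whose focal hypersurfaces are
supported on quadrics of rank $\rho\geq3$ and whose focal locus has the
largest possible codimension. We find all pairs $(r,\rho)$ that occur.
For the least $r$ allowed by $\rho$, the variety is a cone over a linear
section of an explicit cubic if $\rho\leq 11$, $\rho=16$ or
$\rho\equiv1,2\pmod 8$, and this fails for every other $\rho$. The first
four of these cubics are the secant varieties of the Severi varieties.
\end{abstract}

\maketitle

\section{Introduction}

The tangent space to a projective variety $X$ of dimension $n$ is constant
along linear spaces of dimension $n-r$, where $r$, the \emph{Gauss rank},
is the dimension of the Gauss image. When $0<r<n$, a general such space
carries a focal hypersurface of degree $r$. These hypersurfaces sweep out
the focal locus $F$, along which $X$ is singular. Let $c$ be the
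codimension of $F$ in $X$.

Mezzetti and Tommasi (\cite[Theorem 3.1]{MT}) showed that $c\leq r/2+1$
when the focal hypersurfaces are irreducible and their support is not
linear. Equality forces them to be quadrics counted $r/2$ times, say of
rank $\rho\geq3$. Their uniqueness theorem (\cite[Theorem 3.3]{MT})
concerns this border case. It says that, for $n\geq 3r/2+1$, one has
$\rho\leq r/2+2$, with equality only if $F$ is a cone over one of the four
Severi varieties of Zak (\cite{Z}). It thus describes the pairs
$(r,\rho)=(2,3),(4,4),(8,6),(16,10)$. The first of these is due to
Piontkowski (\cite{P}).

Several related results are known under additional hypotheses. Landsberg
found Clifford modules in the second fundamental forms of secant defective
manifolds (\cite{L1}), and proved that the three larger Severi varieties
are determined by their second fundamental forms (\cite{L2}). For smooth
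$F$ with quadratic entry loci, Russo's divisibility theorem (\cite{R})
says that $r$ is a multiple of
\[ d(\rho):=2^{\lfloor(\rho-1)/2\rfloor}, \]
and Nash (\cite{N}) derived this from Landsberg's modules. The Severi
varieties and their secant cubics have been characterized among wider
classes in \cite{CC} and \cite{FJZ}, and cubics with degenerate Gauss image
are studied in \cite{F}.

Here we treat every rank $\rho$, with no assumption on $n$, on the degree
or codimension of $X$, or on the singularities of $F$. Put
$r(\rho)=d(\rho)$ if $\rho\equiv1,2,3\pmod8$ and $r(\rho)=2d(\rho)$
otherwise:
\[
\begin{array}{c|ccccccccc}
\rho&3&4&5,6&7,\dots,10&11&12&13,14&15,\dots,18&19\\ \hline
r(\rho)&2&4&8&16&32&64&128&256&512
\end{array}
\]
We prove in Theorem \ref{thm:gaps} that $(r,\rho)$ occurs if and only if
$d(\rho)$ divides $r$ and $r\geq r(\rho)$. For each power $r\geq 2$ of $2$
there is a cubic hypersurface $C_r$ of Gauss rank $r$, the \emph{Clifford
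cubic}, and $C_2,C_4,C_8,C_{16}$ are the secant varieties of the Severi
varieties. Our main result, Theorem \ref{thm:main}, gives the exact range
of the uniqueness property: \emph{all the varieties with $r=r(\rho)$ are
cones over linear sections of $C_r$ if and only if $\rho\leq11$,
$\rho=16$, or $\rho\equiv1,2\pmod 8$.} In particular
\[ \rho\leq 2\log_2r+2, \]
with equality exactly for the cones over
$C_{16},C_{256},C_{4096},\dots$\,.

As in \cite{L2}, the method is local. For large $\rho$ the linearized
problem is not enough, and we use a quadratic obstruction coming from the
second fundamental form of $F$. After a degeneration it becomes the Jacobi
identity of a graded Lie superalgebra. Our analysis of this identity is
modelled on Vergne's classification of graded filiform Lie algebras
(\cite{Ve}).

In \S\ref{sec:cliff} we attach a Clifford module to the focal quadric and
introduce the cubics $C_r$. In \S\ref{sec:def} we prove local rigidity.
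The two theorems are in \S\ref{sec:gaps}, and \S\ref{sec:ex} contains the
examples which show that they are sharp.

\subsection{Notations and conventions}
We work over $\C$. Varieties are irreducible, and a cone may have empty
vertex. The rank of a quadric is the rank of its equation, which is one
more than in \cite{MT}. The polar form of a quadratic map $b$ is written
$b(u,v)$, with $b(u,u)=b(u)$; that of the form $q$ is written
$(\lambda,\mu)$. A vector $\lambda$ is \emph{null} if $\lambda\neq0$ and
$q(\lambda)=0$. For a function $f(\lambda,u)$, the symbols $\nabla f$ and
$D^jf$ denote derivatives in $u$, and $f_j$ is the term of degree $j$ in
$u$. We always write $r=2m$.

\section{The focal quadric and its Clifford module}\label{sec:cliff}

Let $\PP(L)$ be a general fibre of the Gauss map, $S$ the tangent space to
the family of fibres at $\PP(L)$, and $N$ the quotient by $L$ of the affine
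tangent space to $X$ along $\PP(L)$. Each $\lambda\in L$ defines the
characteristic map $S\to N$, which we also call $\lambda$. The focal
hypersurface is $\det\lambda=0$.

\begin{defn}
$X$ is \emph{extremal of type $(r,\rho)$} if it has Gauss rank $r=2m$, the
general focal hypersurface is a quadric of rank $\rho\geq3$ counted $m$
times, and these quadrics sweep out a variety $F$ of codimension $m+1$ in
$X$.
\end{defn}

A \emph{Clifford pair} over a quadratic space $(L,q)$, $q\neq0$, consists
of maps $\lambda:S\to N$ and $\bar\lambda:N\to S$, linear in
$\lambda\in L$, such that $\bar\lambda\lambda=q(\lambda)$ and
$\lambda\bar\lambda=q(\lambda)$. It is a \emph{Clifford system} if $N=S^*$
and every $\lambda$ is symmetric. Its rank is that of $q$.

Suppose that $q$ is non-degenerate of rank $\rho$. We recall the following
from \cite{C}, \cite{D}. In a Clifford pair, $S$ is a sum of \emph{spin
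modules} of $\Spin(L)$. These have dimension $d(\rho)$; there is one,
$\Delta$, for odd $\rho$, and there are two, $\Delta_\pm$, for even $\rho$.
The tensor product of two spin modules is a multiplicity free sum of
exterior powers of $L$ and halves of the middle power. The modules $\C$
and $L$ occur as follows, where $+$ means in the symmetric square of a spin
module, $-$ in the exterior square, and $\circ$ in
$\Delta_+\otimes\Delta_-$:
\begin{equation}\label{table}
\begin{array}{c|cccccccc}
\rho\bmod 8&0&1&2&3&4&5&6&7\\ \hline
\C&+&+&\circ&-&-&-&\circ&+\\
L&\circ&+&+&+&\circ&-&-&-
\end{array}
\end{equation}
For $\rho\geq7$, the modules $\Ext^2L$ and $\Ext^3L$ follow the first and
the second row respectively, with the signs reversed.

In a Clifford system with $q$ non-degenerate, a null $\lambda$ has kernel
$\bar\lambda S^*$, of dimension $m$. This kernel carries the non-degenerate
form $\kappa_\lambda(\bar\lambda\nu,\bar\lambda\nu')=
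\la\nu,\bar\lambda\nu'\ra$. Choose null vectors $\lambda_0,\lambda_\infty$
with $2(\lambda_0,\lambda_\infty)=-1$, and put
\[ P=\{\lambda_0,\lambda_\infty\}^\perp,\quad K=\ker\lambda_0,\quad
M=\ker\lambda_\infty,\quad M'=\lambda_\infty S=K^*. \]
Then $S=K\oplus M$, and $(M,M')$ is a Clifford pair over $P$. We write
$\kappa(w)=\la\lambda_0w,w\ra$ for $w\in M$. An element of
$\mathfrak{so}(L)$ acts on $\lambda_0,P,\lambda_\infty,K,M$ with
eigenvalues $1,0,-1,\frac12,-\frac12$, which we call \emph{weights}. The
weights of an irreducible module are symmetric about $0$, and the largest
is the first coordinate of the highest weight. It is $0$ only for the
trivial module and $\frac12$ only for spin modules.

\begin{lem}\label{lem:min}
Let $q$ be non-degenerate of rank $\rho\geq3$.
\begin{itemize}
\item[(i)] If a sum $S$ of spin modules has a non-zero equivariant
quadratic map to $L^*$, then $\dim S\geq r(\rho)$, and in case of equality
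the map is unique up to a scalar. Up to isomorphism there is exactly one
Clifford system over $L$ with $\dim S=r(\rho)$. We call it \emph{minimal}.
\item[(ii)] Let $\hat\rho$ be the largest integer with
$r(\hat\rho)=r(\rho)$. The minimal system $L$ lies in a minimal system
$\hat L=L\oplus E$ of rank $\hat\rho$, where $E$ is the space of
$\Spin(L)$-invariant symmetric forms on $S$. A symmetric form belongs to
$\hat L$ if and only if its restriction to $\ker\lambda$ is a multiple of
$\kappa_\lambda$ for every null $\lambda\in L$.
\item[(iii)] For a minimal system with $\rho\geq4$, a quadratic form on $M$
which vanishes on $\ker(p|_M)$ for all null $p\in P$ is a multiple of
$\kappa$.
\end{itemize}
\end{lem}

\begin{proof}
(i) By \eqref{table}, the smallest possible $S$ is one spin module for
$\rho\equiv1,2,3$, two copies of the same one for $\rho\equiv5,6,7$, and
$\Delta_+\oplus\Delta_-$ for $\rho\equiv0,4$. In each case $L$ occurs once
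in $\Sym^2S$. By multiplicity one, the corresponding map is Clifford
multiplication followed by an isomorphism $N\cong S^*$.

(ii) By uniqueness, $L$ is the restriction of the minimal system $\hat L$
to a non-degenerate subspace. Its orthogonal complement consists of
invariant forms. By \eqref{table}, $\dim E=2,1,0,0,0,1,0,3$ for
$\rho\equiv0,\dots,7$, and this equals $\hat\rho-\rho$. Every
$\mu\in\hat L$ has the stated property, because
\begin{equation}\label{sandwich}
\bar\lambda\mu\bar\lambda=2(\lambda,\mu)\bar\lambda
\qquad\text{for null }\lambda.
\end{equation}
The forms with this property make up a module whose extreme weight space,
given by restriction to $K$, is a line. So this module is the sum of $L$
and a trivial module.

(iii) For $\rho=4$ there are two such kernels, and they are distinct lines
in the plane $M$. For $\rho\geq5$ these forms make up a $\Spin(P)$-module
without the weights $\pm1$, so they are invariant. By \eqref{table} for
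$\rho-2$, the invariant quadratic form on $M$ is unique up to a scalar.
\end{proof}

\begin{defn}
A \emph{Clifford germ} is a function $f(\lambda,u)$, linear in
$\lambda\in L$ and holomorphic in $u\in S$ near $0$, with $f_0=f_1=0$,
such that for each $u$ the Hessians $D^2f(\lambda,u)$ form a Clifford
system.
\end{defn}

The quadratic form $q_u$ of this system can be chosen holomorphic in $u$,
as an $m$-th root of $\det D^2f$. The condition only concerns the second
fundamental forms of the graph of $f:S\to L^*$, so it is preserved by
projective transformations of the graph. The graph is dual to the
hypersurface in $\PP(L\oplus S^*\oplus\C)$ parametrized by
\begin{equation}\label{param}
(\lambda,\nu,z),\qquad \nu=\nabla f(\lambda,u),\qquad
z=\la\nu,u\ra-f(\lambda,u).
\end{equation}
Its Gauss fibres are given by $u=\mathrm{const}$, and its characteristic
maps are the Hessians.

\begin{prop}\label{prop:germ}
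Let $X$ be extremal of type $(r,\rho)$. Then $d(\rho)$ divides $r$ and
$r\geq r(\rho)$. If $r=r(\rho)$, then $X$ is a hypersurface in its span,
given by \eqref{param} for a Clifford germ $f$.
\end{prop}

\begin{proof}
We have $\det\lambda=q(\lambda)^m$. A general point of $F$ lies on an
$m$-dimensional family of focal quadrics, so $\lambda$ has corank at least
$m$ at a general point of $q=0$ (see \cite[Proposition 2.2]{MT}). Its
elementary divisors along $q=0$ are therefore $1$ and $q$. Thus
$\bar\lambda=q(\lambda)\lambda^{-1}$ has no poles, and is linear. So
$(S,N)$ is a Clifford pair. Restricting it to a non-degenerate subspace
$L_0\subset L$ of dimension $\rho$, we get $d(\rho)\mid r$.

Write the ambient vector space as $L\oplus N\oplus Z$. The tangent spaces
along nearby fibres have equations $z=A(u)\nu-f(\lambda,u)$, where $A$ and
$f$ vanish at $u=0$. They contain the points of the fibre and their
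derivatives. Hence $(dA)\nu=df$ on the fibre, and $dA\wedge d\nu=0$, where
$d$ is taken with $\lambda$ fixed. The first identity shows that $dA$ is
injective on $S$, because the tangent spaces depend on $r$ parameters. The
second says that each component $\beta:S\times N\to\C$ of $dA$ satisfies
$\beta(v,\lambda v')=\beta(v',\lambda v)$. Using this twice, we find
\[ \beta(\bar\mu\lambda v,\mu\bar\lambda\nu)
=q(\mu)\beta(\bar\lambda\nu,\lambda v)=q(\mu)q(\lambda)\beta(v,\nu). \]
So $\beta$ is $\Spin(L_0)$-invariant. Lemma \ref{lem:min}(i), applied to
$\beta(v,\lambda v)$, gives $r\geq r(\rho)$.

If $r=r(\rho)$, the components of $dA$ are proportional at every $u$. So
$dA=\zeta(u)\beta_u$, with $\zeta(u)\in Z$ and $\beta_u$ non-degenerate.
Differentiating gives $d\zeta\wedge\beta_u\equiv0$ modulo $\zeta$. Since
$r\geq2$, the line $\C\zeta$ is constant, and
$X\subset\PP(L\oplus N\oplus\C\zeta)$. Taking $A\in N^*$ as the parameter
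$u$, we obtain \eqref{param}.
\end{proof}

\begin{ex}\emph{The Clifford cubics.}\label{ex:cubic}
Let $r\geq2$ be a power of $2$, and let $\hat L$ be the minimal system of
largest rank with $\dim S=r$. For the germ $\frac12\la\mu u,u\ra$, the
hypersurface \eqref{param} is
\[ C_r=\{\,2q(\mu)z=\la\nu,\bar\mu\nu\ra\,\}\subset
\PP(\hat L\oplus S^*\oplus\C). \]
These cubic forms are known from homogeneous cones and special geometry
(\cite{Vi}, \cite{WP}). For $r\leq16$ the equation is the determinant of a
Hermitian $3\times3$ matrix over a composition algebra, so $C_r$ is the
secant variety of the Severi variety of dimension $r$.

The dual of $C_r$ is the closure $Y_r$ of the set of points $(1,u,y(u))$,
where $y(u)\in\hat L^*$ is $\mu\mapsto\frac12\la\mu u,u\ra$. Translations
of $u$ extend to projective automorphisms of $Y_r$. Apply to $Y_r$ the
transformation
\[ (x_0,u,y)\mapsto(x_0+\ell(u)+\ell'(y),\ u+s(y),\ y), \]
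with $\ell,\ell',s$ linear. The image is the graph of a Clifford germ
$\hat f$, which we call a \emph{model}. One has
$\hat f_2=\frac12\la\mu u,u\ra$ and
\begin{equation}\label{model}
\hat f_3=\ell(u)\hat f_2-\la\mu u,s(y(u))\ra,\qquad
\hat f_4=\ell'(y(u))\hat f_2+(\text{terms independent of }\ell').
\end{equation}
\end{ex}

\section{Clifford germs and their rigidity}\label{sec:def}

In this section $L$ is a minimal system of rank $\rho\geq4$, so $m\geq2$.
All Clifford germs have $f_2=\frac12\la\lambda u,u\ra$.

For $j\geq3$, let $\cA_j$ be the module of those
$G\in L^*\otimes\Sym^jS^*$ for which
\[ D^2G(\lambda,u)|_{\ker\lambda}=h(\lambda,u)\kappa_\lambda
\quad\text{for all null $\lambda$ and all $u$,} \]
with some scalar $h(\lambda,u)$. Third derivatives are symmetric and
$\kappa_\lambda$ has rank at least $2$, so $h(\lambda,\cdot)$ is constant
in the directions of $\ker\lambda$. Thus, for $k\in K$ and $w\in M$,
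\begin{equation}\label{three}
G(\lambda_0,k+w)=G(\lambda_0,w)+\la b_G(w),k\ra
+\tfrac12h(\lambda_0,w)\kappa_{\lambda_0}(k,k),
\end{equation}
where $b_G:M\to M'$ has degree $j-1$.

\begin{lem}\label{lem:diff}
Let $f,f'$ be Clifford germs which agree in degrees less than $j$. Then
$G=f_j-f'_j$ belongs to $\cA_j$, and $h$ is the term of degree $j-2$ of
$q_u-q'_u$. Moreover the map \eqref{param}, restricted to
$\{q_u(\lambda)=0,\ \lambda\neq0\}$, has constant rank and fibres of
dimension $m$.
\end{lem}

\begin{proof}
Let $h$ be that term. The term of degree $j-2$ of
$q_u(D^2f)^{-1}-q'_u(D^2f')^{-1}$ is
$(h\bar\lambda-\bar\lambda\,D^2G\,\bar\lambda)/q$. It is a polynomial,
which proves the first assertion. Take $f'=f_2$ and $j=3$. We see that the
derivative of $q_u(\lambda)$ along $\ker\lambda$ vanishes at $u=0$, and the
same argument applies at every $u$. So the kernel of the differential of
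\eqref{param}, which is $\ker D^2f(\lambda,u)$, is tangent to
$q_u(\lambda)=0$.
\end{proof}

We use three submodules of $L^*\otimes\Sym^3S^*$:
\begin{itemize}
\item[-] $\cP$ is spanned by the forms $\la\mu u,u\ra\la\lambda s,u\ra$,
with $\mu\in L$, $s\in S$;
\item[-] $\cS$ is spanned by the same forms with $\mu\in\hat L$, and by the
forms $\ell(u)\la\lambda u,u\ra$ with $\ell\in S^*$;
\item[-] $\cD$ is the sum of all the spin submodules.
\end{itemize}
By \eqref{model}, $\cS$ consists of the cubic terms of the models,
restricted to $L$. We say that $G$ has weight $\varpi$ if its polarization
is non-zero only on arguments whose weights add up to $\varpi$. Elements
of $\cD$ have only the weights $\pm\frac12$, so they lie in $\cA_3$ and
have $h=0$.

\begin{lem}\label{lem:lin}\
\begin{itemize}
\item[(i)] $\cA_3=\cP+\cD$. For $G\in\cD$, the map $b_G$ determines the
component of $G$ of weight $\frac12$.
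\item[(ii)] $\cA_4$ is spanned by its invariant elements and by the forms
$\la\mu u,u\ra\la\lambda u,u\ra$, $\mu\in L$.
\item[(iii)] $\cA_j=0$ for $j\geq5$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G$ have the largest weight in some submodule of $\cA_j$. Then $G$ is
invariant under the unipotent group which lowers the weights of $L$ and
$S$. Explicitly, for $p\in P$,
\begin{equation}\label{unip}
G(\lambda_0+p+q(p)\lambda_\infty,\ k+w)
=G(\lambda_0,\ k+w-\bar\lambda_\infty pk).
\end{equation}
So $G$ is determined by $G(\lambda_0,\cdot)$. The three terms of
\eqref{three} have weights $1-j/2$, $2-j/2$, $3-j/2$. Suppose that $G$ has
weight $3-j/2$, and write $h=h(\lambda_0,\cdot)$. Then $h$ determines $G$,
and by \eqref{unip}
\begin{equation}\label{affine}
h(\bar\lambda_\infty pk)\ \text{ is an affine function of $p$ and $q(p)$.}
\end{equation}

For $j\geq5$ the first two weights are negative, and \eqref{affine} forces
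$h=0$, since $h$ has degree at least $3$. This proves (iii).

For $j=4$, \eqref{affine} shows that $h$ vanishes on
$\bar\lambda_\infty pK=\ker(p|_M)$ for null $p$. By Lemma
\ref{lem:min}(iii), the space of weight $1$ in $\cA_4$ is at most a line.
The forms in (ii) lie in $\cA_4$ by \eqref{sandwich}, and account for this
line. A complementary submodule has no positive weight, so it is trivial.

For $j=3$, the forms $\la\lambda_\infty u,u\ra\la\lambda s,u\ra$ with
$s\in M$ give every $h\in M^*$. So a complement to $\cP$ in $\cA_3$ has only
the weights $\pm\frac12$, and lies in $\cD$. The last assertion of (i) is
the first paragraph applied to $\cD$.
\end{proof}

The next lemma is the quadratic obstruction.

\begin{lem}\label{lem:obs}
Let $f$ be a Clifford germ with $f_3\in\cD$. There is a quadratic form $a$
on $M$ such that, for every $\sigma\in M'$, the map
$b=b_{f_3}+\kappa\sigma$ has the following property. For all null $p\in P$
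and all $u,v\in M$ with $pu=0$,
\begin{equation}\label{B}
\bar p\,b(u)=0,\qquad\text{and}\qquad
a(u)u=2\bar p\,b(u,v)\ \text{ if }\ pv=-b(u).
\end{equation}
\end{lem}

\begin{proof}
By Lemma \ref{lem:diff}, the foci near $(\lambda_0,0)$ map onto a manifold
$F$, parametrized by $\lambda=\lambda_0+p+\tau\lambda_\infty$ and
$u=w\in M$ with $q_w(\lambda)=0$. As $f_3\in\cD$, the linear term of $q_u$
is a multiple of $q$. Hence $\tau=q(p)+a(w)+\cdots$ for some quadratic form
$a$. Expanding \eqref{param}, we find that the second fundamental form of
$F$ at $[\lambda_0]$ is
\[ P\oplus M\to\C\oplus M'\oplus\C,\qquad
(p,w)\mapsto\bigl(q(p)+a(w),\ pw+b_{f_3}(w),\ \tfrac12\kappa(w)\bigr). \]
The nearby focal quadrics through $[\lambda_0]$ form a family with tangent
space $K$. Their tangent spaces at $[\lambda_0]$ are graphs of linear maps
$p\mapsto w=\bar p\lambda_\infty k+O(|k|^2)$, where $k\in K$ is a local
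parameter. Each quadric is a hypersurface in a linear space, so the second
fundamental form maps its tangent space into a line. On that space we
therefore have
\[ pw+b(w)=(q(p)+a(w))\,y, \]
where $y=\lambda_\infty k+O(|k|^2)\in M'$ does not depend on $p$.

Take $y$ as the parameter, and write $w=w_1+w_2+\cdots$, with $w_i$ of
degree $i$ in $y$ and linear in $p$. Then
\[ w_1=\bar py,\qquad pw_2=-b(w_1),\qquad pw_3=a(w_1)y-2b(w_1,w_2). \]
For null $p$, the vector $w_1$ is an arbitrary element $u$ of
$\ker(p|_M)$. Applying $\bar p$ gives \eqref{B} with $v=w_2$. By the
polarization of the first identity, the choice of $v$ is immaterial.
\end{proof}

Let $(p_i)$ and $(\mu_i)$ be orthonormal bases of $P$ and $L$. The forms
\begin{equation}\label{std}
\ell(u)\la\lambda u,u\ra,\qquad \la eu,u\ra\la\lambda s,u\ra,\qquad
\sum_i\la\mu_iu,u\ra\la\lambda u,\bar\mu_i\ell\ra
\end{equation}
with $\ell\in S^*$, $e\in E$, $s\in S$ lie in $\cD\cap\cS$. Setting
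$\lambda=\lambda_0$ and taking the part linear in $k$, we see that their
maps $b_G$ are all the maps
\begin{equation}\label{stdb}
\kappa(w)\sigma,\qquad \ell(w)\,ew,\qquad \sum_i\ell'(p_iw)\,p_iw,
\end{equation}
with $\sigma\in M'$, $\ell\in M^*$, $e\in E$, $\ell'\in M'^*$. Let $\cT$ be
the span of the maps \eqref{stdb}.

\begin{lem}\label{lem:super}
Let $\rho=16$, or let $\rho\equiv1\pmod8$ and $\rho\geq17$. If $f$ is a
Clifford germ with $f_3\in\cD$, then $b_{f_3}\in\cT$.
\end{lem}

\begin{proof}
The space of $\Spin(P)$-equivariant maps $M\to M'$ has dimension $2$ for
$\rho=16$ and $1$ otherwise. So all these maps come from $E$.

\emph{Step 1: degeneration.} Write $P=W^*\oplus W\oplus\C$, with
$q(\xi,\omega,t)=\xi(\omega)+t^2$. For $\rho=16$, omit the last summand and
every term containing $\theta$ below. Put $T=\dim W+2$, so that $T\geq9$
and $T\equiv1\pmod4$. Take symbols $e_k$ of degree $k$, and operators
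$\theta e_k=e_{k+1}$, $xe_k=e_{k+2}$ of degrees $1$ and $2$. Parity is
degree modulo $2$, and tensor products with $\Ext W$ obey the usual sign
rule. We may identify
\[ M=\bigoplus_k\Ext^{k-1}W\otimes e_k,\qquad
M'=\bigoplus_k\Ext^{k-2}W\otimes e_k, \]
where $p$ acts as $\iota_\xi+\omega\otimes x+t\theta$, and $\bar p$ is the
same operator followed by $x^{-1}$. Write $u=\sum u_{k-1}\otimes e_k$ and
$\pi(u)=u_0\theta+2u_1\otimes x\in P$. The map $\pi(u)u$ lies in $\cT$: it
is the third map of \eqref{stdb}, with $\ell'$ the coefficient of
$1\otimes e_2$.

The map $b=b_{f_3}$ lies in a sum of spin modules of $\Spin(P)$. On such a
sum the identity of $\mathfrak{gl}(W)$ has eigenvalues at most
$\frac12\dim W$, and $SL(W)$ acts trivially on the eigenspace for
$\frac12\dim W$. Let $b^0$ be the component of $b$ in this eigenspace. It
maps $\Ext^iW\times\Ext^jW$ to $\Ext^{i+j}W$, by a multiple of the wedge
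product. It suffices to prove that $b^0\in\cT$ for every choice of
$W,W^*$. Indeed, the class of $b$ modulo $\cT$ is then zero, because pure
spinors span each spin module.

Let $a^0$ be the term of $a$ in $u_0^2$. Conditions \eqref{B} are closed in
$(b,a)$, since one may take $v=-\bar p'b(u)$ with $2(p,p')=1$. They are
invariant under $\Spin(P)$ and under $(b,a)\mapsto(tb,t^2a)$. Passing to a
limit, we find that they hold for $(b^0,a^0)$. They also hold after adding
to $b^0$ any multiple of $\kappa\sigma_0$, where $\sigma_0$ spans
$\Ext^{T-2}W\otimes e_T$. From now on we write $b,a$ for $b^0,a^0$.

\emph{Step 2: the Jacobi identity.} Let $\fg$ have basis
$\theta,x,e_1,\dots,e_T$. Define a graded, super skew-symmetric bracket by
\begin{gather*}
[\theta,\theta]=2x,\quad[\theta,x]=0,\quad[\theta,e_k]=e_{k+1},\quad
[x,e_k]=e_{k+2},\\
\tfrac12[u,u]=b(u)+a(u)x\qquad(u\in M),
\end{gather*}
brackets of degree greater than $T$ being zero. Thus
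$[e_i,e_j]=c_{ij}e_{i+j}$, plus a multiple of $x$ if $i=j=1$, and
$c_{ij}=-(-1)^{ij}c_{ji}$. The constants belonging to $\kappa\sigma_0$ are
non-zero exactly for $i+j=T$, since $\kappa$ is non-degenerate.

Fix $\xi\neq0$, and put $W'=\ker\xi$ and $\partial=\iota_\xi$. Let $u\in M$
have coefficients in $\Ext W'$, so that $\partial u=0$. For $v\in M$ we
have $2\partial b(u,v)=\partial[u,v]=-[u,\partial v]$. The second identity
of \eqref{B}, for $p=\xi$, becomes $a(u)[x,u]=[u,b(u)]$, that is,
\[ [u,[u,u]]=0. \]
Now let $p=\omega\otimes x+t\theta$ with $\omega\in W'$. This vector is
tangent to the null cone at $\xi$. Differentiate the first identity of
\eqref{B} in this direction, moving $u$ in the bundle of kernels. The
velocity $v$ of $u$ satisfies $\partial v=-[p,u]$, and we obtain
\[ \tfrac12[p,[u,u]]+[u,[p,u]]=0. \]
The corresponding identities of degree at most one in $u$ hold by
definition. So $[\alpha,[\alpha,\alpha]]=0$ for all
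$\alpha\in\bigoplus\Ext^{k-1}W'\otimes\fg_k$. If $i+j+k\leq T$, there are
elements of $\Ext W'$ of degrees $i-1,j-1,k-1$ with non-zero product,
because $\dim W'=T-3$. By polarization, $\fg$ is a Lie superalgebra.

Replacing $e_1,e_2$ by $e_1+\tau\theta$, $e_2+2\tau x$ preserves the
brackets with $\theta$ and $x$, and adds $\tau\pi(u)u\in\cT$ to $b$. We are
free to make this change.

\emph{Step 3: the case $\rho\equiv1$.} Choose $\tau$ so that $[e_1,e_1]$
is a multiple of $x$. Since $[e_1,[e_1,e_1]]=0$ and $[x,e_1]\neq0$, this
multiple is zero. With $\gamma_k=c_{1k}$, the Jacobi identity gives
\begin{equation}\label{rec}
\gamma_k\gamma_{k+1}=0\quad(k+2\leq T),\qquad
c_{ij}=c_{i+1,j}+(-1)^ic_{i,j+1}\quad(i+j<T).
\end{equation}
Put $\beta=\gamma_4$ and $\theta'e_k=(-1)^ke_{k+1}$. The odd operator
$\theta'$ anticommutes with every $p$, so it is equivariant. Hence the map
$\frac\beta2(\pi(u)u+u_0\theta'u)$ lies in $\cT$. Its constants $c'_{ij}$
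with $i\leq j$ are
\[ c'_{1k}=\beta\ \ (k\geq4\text{ even}),\qquad c'_{2k}=\beta\ \ (k\geq3),
\qquad 0\ \text{ otherwise}. \]
They satisfy the linear relations in \eqref{rec}. Put
$\varepsilon_i=(-1)^{i(i+1)/2}$ and
$c_{i,l-i}-c'_{i,l-i}=\varepsilon_iB^l_i$. Skew-symmetry and \eqref{rec}
become
\[ B^l_i=-\varepsilon_lB^l_{l-i},\qquad
B^{l+1}_{i+1}-B^{l+1}_i=(-1)^{i+1}B^l_i. \]
If all $B^l_i$ vanish we are done. Otherwise let $l$ be the first degree in
which they do not. Then $B^l_i=d\neq0$ is independent of $i$, and
$l\equiv1,2\pmod4$. Our normalizations exclude $l=2$ and $l=5$. If $l=T$,
the difference is a multiple of $\kappa\sigma_0$, whose constants satisfy
the same relations, and again we are done.

Suppose that $l<T$, so that $l\leq T-3$. For some $h$, we have
$B^{l+1}_i=h$ for odd $i$ and $B^{l+1}_i=h+d$ for even $i$.

If $l\equiv2$, then $B^{l+1}_1=-B^{l+1}_l$ gives $h=-d/2$. Hence
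\[ \gamma_{l-2}=\beta,\qquad\gamma_{l-1}=-d,\qquad\gamma_l=\beta+d/2. \]
By \eqref{rec}, $\beta=\beta+d/2=0$, a contradiction.

If $l\equiv1$, then $l\geq9$, and
$-2B^{l+2}_1=B^{l+2}_{l+1}-B^{l+2}_1=h-(l-1)d/2$. Hence
\[ \gamma_{l-1}=\beta-d,\qquad\gamma_l=-h,\qquad
\gamma_{l+1}=\beta+h/2-(l-1)d/4. \]
The element $e_2-\beta x$ commutes with $e_3$ and $e_{l-3}$, hence with
their bracket $de_l$. Therefore $\beta=c_{2l}=\gamma_l+\gamma_{l+1}$, which
gives $\gamma_l=(l-1)d/2\neq0$. By \eqref{rec},
$\gamma_{l-1}=\gamma_{l+1}=0$. Thus $d=\beta=(l-1)d/2$, again a
contradiction.

\emph{Step 4: the case $\rho=16$.} Here $T=9$, and
$c_{ij}=c_{i+2,j}+c_{i,j+2}$ for $i+j\leq7$. Choose $\tau$ so that
$c_{24}=0$. We have $c_{43}=c_{23}-c_{25}$ and $c_{45}=c_{25}-c_{27}$. The
Jacobi identities for $(e_3,e_3,e_3)$ and $(e_2,e_4,e_3)$ then read
\[ c_{33}c_{36}=0,\qquad(2c_{23}-c_{25})c_{27}=c_{23}c_{25}. \]
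By adding a multiple of $\kappa\sigma_0$ we can give $c_{36}$, or $c_{27}$,
any value. Hence $c_{33}=c_{23}=c_{25}=0$. Choose the multiple so that
$c_{27}=0$. The linear relations now give $c_{ij}=0$ for all $i,j\geq2$,
as well as $c_{1j}=c_{1,j+2}$ for $j\geq2$ and $c_{11}=2c_{13}$. So
$b(u)=u_0Ju$, where $Je_k=c_{13}e_{k+1}$ for odd $k$ and
$Je_k=c_{12}e_{k+1}$ for even $k$. The odd operator $J$ commutes with $x$,
so it anticommutes with every $p$. Hence $b\in\cT$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $\rho\in\{4,5,7,11,16\}$, or let $\rho\equiv1\pmod8$ and $\rho\geq17$.
Then every Clifford germ $f$ over the minimal system $L$ is the restriction
to $L$ of a model.
\end{prop}

\begin{proof}
\emph{Degree three.} We show that $f_3\in\cS$. A projective transformation
$u\mapsto u+s(f(\cdot,u))$ of the graph adds an arbitrary element of $\cP$
to $f_3$. By Lemma \ref{lem:lin}(i) we may therefore assume, for this
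step, that $f_3\in\cD$.

Let $\rho\geq16$. By Lemma \ref{lem:super}, $b_{f_3}=b_G$ for some
$G\in\cD\cap\cS$. By Lemma \ref{lem:lin}(i), the component of $f_3$ of
weight $\frac12$ lies in $\cS$. Exchanging $\lambda_0$ and $\lambda_\infty$
gives the same for the other component.

For $\rho\leq11$ we check that $\cD\subset\cS$. If $\rho=4$, then
$L=\Delta_+\otimes\Delta_-$ and the Clebsch--Gordan formula gives
$\dim\cD=4$. In the other cases we use the following standard
decompositions (see \cite{DF} for the last row). Irreducible modules are
named by their dimensions, and $\mathbb S_{21}$ is the Schur functor.
\[
\begin{array}{c|c|c|c}
\rho&\Delta\otimes L&\Sym^3\Delta&\mathbb S_{21}\Delta\\ \hline
5&4+16&20&4+16\\
7&8+48&8+112&8+48+112'\\
11&32+320&32+320+1408+4224&
\end{array}
\]
For $\rho=5,7$ we have $S=2\Delta$ and
$\Sym^3S=4\Sym^3\Delta+2\,\mathbb S_{21}\Delta$. Hence $\dim\cD=16,64,64$
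for $\rho=5,7,11$.

For $\rho=4,5,7$ this says that $\dim\cD=r(1+\dim E)$. So the first two
families in \eqref{std} span $\cD$, provided that $1+\dim E$ independent
quadrics of $\hat L$ have no linear syzygy. A syzygy would put a non-zero
member of $\hat L$ in an ideal generated by $\dim E$ linear forms. Its rank
would be at most $2\dim E<m$, which is impossible.

For $\rho=11$, the first and third families in \eqref{std} are distinct
copies of $\Delta$, and so span $\cD$. Indeed, the first maps in
\eqref{stdb} vanish where $\kappa(w)=0$. On the other hand
$\sum p_iw\otimes p_iw\neq0$ for $w\neq0$. Otherwise the annihilator of $w$
in $P$, which is isotropic, would contain its orthogonal space, whereas
$\dim P$ is odd.

\emph{Degree four.} By \eqref{model}, the restriction $f'$ of some model
agrees with $f$ in degrees at most $3$. Put $G=f_4-f'_4$. By varying
$\ell'$ we can add to $G$ any form $\la\mu u,u\ra\la\lambda u,u\ra$ with
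$\mu\in\hat L$. By Lemmas \ref{lem:diff} and \ref{lem:lin}(ii), we may
assume that $G$ is invariant. It remains to show that
$G=\la eu,u\ra\la\lambda u,u\ra$ with $e\in E$. For $\rho=11$ we have
$G=0$, because $L$ does not occur in $\Sym^4\Delta$ (\cite{DF}).

In the other cases, apply the first part of the proof to $f$ and $f'$ at
every point $u$. The space $\cS$ depends holomorphically on the system of
Hessians, since minimal systems form one orbit of $GL(S)\times GL(L)$. Now
$D^2f-D^2f'=O(|u|^2)$ and $D^3f-D^3f'=D^3G+O(|u|^2)$. Therefore
$\partial_vG\in\cS$ for all $v\in S$. Lift the equivariant map
$v\mapsto\partial_vG$ equivariantly to $S^*\oplus(\hat L\otimes S)$.
Euler's formula then gives
\[ G=Q(u)\la\lambda u,u\ra+\sum_e\la eu,u\ra Q_e(\lambda,u)
+\sum_i\la\mu_iu,u\ra Q'(\mu_i,\lambda,u). \]
Here $e$ runs through a basis of $E$, and $Q,Q_e,Q'$ are equivariant
quadratic maps from $S$ to $\C$, $L^*$, $L^*\otimes L^*$. By Lemma
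\ref{lem:min}(i), each $Q_e$ is a multiple of $\la\lambda u,u\ra$, so the
first two terms have the required form. For $\rho=4,5,7$ the third term can
be omitted, since $\partial_vG\in\cD$ and $S^*\oplus(E\otimes S)$ maps onto
$\cD$. For $\rho\equiv0,1\pmod 8$, neither $\Ext^2L$ nor the traceless part
of $\Sym^2L$ occurs in $\Sym^2S$. So $Q'$ is $(\mu,\lambda)$ times an
invariant form, and the third term has the required form too.

We have found a model whose restriction agrees with $f$ in degrees at most
$4$. By Lemmas \ref{lem:diff} and \ref{lem:lin}(iii), they agree in all
degrees.
\end{proof}

\section{Gaps on the Gauss rank and uniqueness of Clifford cubics}
\label{sec:gaps}

\begin{thm}\label{thm:gaps}
Let $\rho\geq3$. An extremal variety of type $(r,\rho)$ exists if and only
if $d(\rho)$ divides $r$ and $r\geq r(\rho)$. If $r>r(\rho)$, it can be
chosen of codimension at least $2$ in its span.
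\end{thm}

\begin{proof}
Combine Proposition \ref{prop:germ} with Example \ref{ex:all} below.
\end{proof}

\begin{thm}\label{thm:main}
Let $\rho\geq3$ and $r=r(\rho)$.
\begin{itemize}
\item[(i)] If $\rho\leq11$, $\rho=16$, or $\rho\equiv1,2\pmod8$, then every
extremal variety of type $(r,\rho)$ is a cone over a linear section of
$C_r$.
\item[(ii)] If $\rho\in\{3,4,6,11\}$ or $\rho\equiv2\pmod8$, then it is a
cone over $C_r$.
\item[(iii)] For every $\rho$ not listed in (i), there is an extremal
variety of type $(r,\rho)$ which is not a cone over a linear section of
$C_r$.
\end{itemize}
\end{thm}

\begin{proof}
(i) and (ii). For $\rho=3$ this is the theorem of Piontkowski (\cite{P}):
if $r=c=2$ and the focal conic is integral, then $X$ is the secant variety
of the Veronese surface or of a cone over it.

Let $\rho\geq4$. By Proposition \ref{prop:germ}, $X$ is given by a Clifford
germ $f$ over a space $L$, on which $q$ may be degenerate. Choose a
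non-degenerate subspace $L_0\subset L$ whose dimension $\rho_0$ is listed
in Proposition \ref{prop:rigid} and satisfies $r(\rho_0)=r$. Then $f$
coincides on $L_0$ with a model $\hat f$.

Fix $\lambda\in L$. By \eqref{sandwich} and Lemma \ref{lem:min}(ii),
applied to the Hessians at $u$, we have
$D^2f(\lambda,u)=D^2\hat f(\mu(u),u)$ for a holomorphic function
$\mu(u)\in\hat L$. We claim that $\mu$ is constant. Let $\psi:S\to\hat L$
be its differential at a point, and identify $\hat L$ with the system of
Hessians there. Since third derivatives are symmetric,
$\psi(v)v'=\psi(v')v$.

If $r\geq8$, then $r>\dim\hat L$, so $\ker\psi\neq0$. Every $\psi(v)$
annihilates $\ker\psi$, so the image of $\psi$ is isotropic. If
$\psi\neq0$, we also get $\dim\ker\psi\leq r/2$, and hence
$r\leq r/2+\frac12\dim\hat L$, which is absurd. If $r=4$, the symmetric
trilinear form $\la\psi(v)v',v''\ra$ vanishes whenever two arguments lie in
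the same summand of $\Delta_+\oplus\Delta_-$, so it is zero. This proves
the claim.

Thus $f(\lambda,u)=\hat f(\iota\lambda,u)$ for a linear map
$\iota:L\to\hat L$. The hypersurface \eqref{param} of $\hat f$ is a cubic
projectively equivalent to $C_r$. At a point $(\mu,0,0)$ with $q(\mu)\neq0$
it is smooth, with tangent hyperplane $z=0$. Its inverse image under
$(\lambda,\nu,z)\mapsto(\iota\lambda,\nu,z)$ is therefore a cubic
hypersurface, and it contains $X$. Hyperplanes and quadrics are not
extremal, so this inverse image equals $X$. In the cases of (ii) we have
$\rho=\dim\hat L$, so $\iota$ is surjective.

(iii) See Examples \ref{ex:tri} and \ref{ex:three} below.
\end{proof}

\begin{cor}
An extremal variety of type $(r,\rho)$ satisfies $\rho\leq2\log_2r+2$.
Equality holds if and only if $r$ is a power of $16$ and the variety is a
cone over $C_r$.
\end{cor}

\begin{proof}
We have $r\geq r(\rho)\geq2^{(\rho-2)/2}$, and the last inequality is an
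equality exactly when $\rho\equiv2\pmod8$. Apply Theorem
\ref{thm:main}(ii). Conversely, $C_r$ is extremal by Example \ref{ex:all},
and passing to a cone does not change the type.
\end{proof}

\begin{rem}
One has $r(\rho)\geq2\rho-4$, with equality exactly for $\rho=3,4,6,10$.
So Theorems \ref{thm:gaps} and \ref{thm:main} contain parts (ii) and (iii)
of \cite[Theorem 3.3]{MT}. The inequality $n\geq3r/2+1$ is a real
restriction there, although part (i) of that theorem lists it as a
conclusion: the secant variety of $v_2(\PP^3)$ is extremal with $n=6$ and
$r=4$. We have not used it. We do not classify the extremal varieties of
the types for which uniqueness fails.
\end{rem}

\section{Examples of every type and examples of non-uniqueness}
\label{sec:ex}

When $\rho\not\equiv1,2,3\pmod8$, the minimal system is the sum of two
Clifford pairs $(S_1,N_1)$ and $(S_2,N_2)$, with $N_1=S_2^*$ and
$N_2=S_1^*$.

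\begin{ex}\emph{All the admissible types.}\label{ex:all}
Let $r=a\,d(\rho)\geq r(\rho)$. If $\rho\equiv1,2,3\pmod8$, let $(S,N)$ be
the sum of $a$ minimal systems. Otherwise let it be the sum of $(S_1,N_1)$
and $a-1$ copies of $(S_2,N_2)$, each of which forms a minimal system with
$(S_1,N_1)$. Let $\beta_i:S\times N\to\C$ be the pairings of these $a$,
respectively $a-1$, minimal systems, extended by zero. Let $X$ be
parametrized by
\[ (\lambda,\nu,(z_i))=\bigl(\lambda,\ \lambda u,\
(\beta_i(u,\lambda u))\bigr). \]
Its tangent space has equations
$dz_i=2\beta_i(u,d\nu)-\beta_i(u,(d\lambda)u)$. It depends only on $u$, and
it determines $u$. So the Gauss rank is $r$, and the characteristic map is
$\lambda$, with determinant $q^m$. For null $\lambda$ the point depends
exactly on $\lambda$ and on $u$ modulo $\ker\lambda$, so $c=m+1$. Thus $X$
is extremal of type $(r,\rho)$. It is non-degenerate, and its codimension
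is the number of the $\beta_i$, which is at least $2$ when $r>r(\rho)$.
\end{ex}

\begin{ex}\emph{The ranks $\rho\equiv0,4,5,6,7\pmod8$, with $\rho\geq12$
and $\rho\neq16$.}\label{ex:tri}
Let $S=S_1\oplus S_2$ be minimal, and let $G\in\cD$ depend only on the
component of $u$ in $S_1$. Put $f=\frac12\la\lambda u,u\ra+G$ and
$\Gamma=D^2G$. Then $\Gamma\bar\lambda\Gamma=0$, so
\[ q\,(D^2f)^{-1}=\bar\lambda-\bar\lambda\Gamma\bar\lambda/q. \]
This is linear in $\lambda$, because $\bar\lambda\Gamma\bar\lambda$
vanishes for null $\lambda$. So $f$ is a Clifford germ. By Lemma
\ref{lem:diff}, it defines an extremal hypersurface $X$ of type
$(r(\rho),\rho)$.

Suppose that $X$ is a cone over a linear section of $C_r$. Then $X^*$ is
contained in a linear image of $Y_r$, and equals it by dimension. At a
general point, $X^*$ is therefore the graph of a restricted model, and its
cubic term lies in the corresponding space $\cS$. By continuity,
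$G\in\cS$. The forms of $L$ vanish on $S_1$, so $G(\cdot,u)=0$ at every
$u\in S_1$ where all invariant quadratic forms vanish. We now choose $G$
so that this fails.

If $\rho\equiv4,5$, then $S_1$ is symplectic. Let
$\omega_2:S_1\to\Ext^2L=\mathfrak{so}(L)$ be its moment map, and let $u$ be
the sum of a highest and a lowest weight vector. Twice the highest weight
is not a root, so $\omega_2(u)$ is a non-zero multiple of the highest
weight, seen in the Cartan subalgebra. Hence $\omega_2(u)u\neq0$, and the
invariant quartic $I=(\omega_2,\omega_2)$ does not vanish at $u$. Take
$G=\la\nabla I,\bar\lambda\ell\ra$ with $\ell\in S_2^*$ general. It is
linear and equivariant in $\ell$, so it lies in $\cD$.

If $\rho\equiv0$ and $\rho\geq24$, split $L$ orthogonally into spaces of
dimensions $12$ and $\rho-12$. Let $u=u'\otimes u''\in S_1$, with $u',u''$
as in the previous case. Both factors are symplectic half-spin modules.
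So the invariant quadratic form vanishes at $u$, and the quadratic
covariant $\omega_4:S_1\to\Ext^4L$ takes at $u$ the value
$\omega_2(u')\wedge\omega_2(u'')$, up to a non-zero factor. Define $G$ as
before, with $I=(\omega_4,\omega_4)$.

If $\rho\equiv6,7$, there is a quadratic covariant
$\omega_3:S_1\to\Ext^3L$. Let $G$ be a general linear function of the
Clifford product $\omega_3(u)\lambda u$; again $G\in\cD$. On $K\cap S_1$,
weights and multiplicity one give $\omega_3=\lambda_0\wedge\omega_2$, up to
a non-zero factor, where $\omega_2$ is the moment map for $\Spin(P)$. So
$\omega_3(u)\lambda_\infty u$ is a non-zero multiple of $\omega_2(u)u$.
This is not identically zero, by the first case applied to $P$. Invariant
quadratic forms vanish on $K$, so $G$ is as required.
\end{ex}

\begin{ex}\emph{The ranks $\rho\equiv3\pmod8$, with $\rho\geq19$.}
\label{ex:three}
Here the focal locus will be the graph of a quadratic map, as for the
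Euler-symmetric varieties of \cite{FH}. Let $P$ have dimension
$\delta=\rho-2$, and let $M$ be its spin module, of dimension
$m=r(\rho)/2$. By \eqref{table}, $P$ acts on $M$ by operators which are
symmetric for an invariant symmetric form $\la\ ,\ \ra$. Let
$\sigma\in M$ be a pure spinor, with annihilator $U\subset P$. Put
$\ell(w)=\la\sigma,w\ra$ and $\omega(w)=\sum\la p_iw,w\ra p_i$, so that
$\ell(\sigma)=0$. Define $\varphi=(R_0,R,R_1)$ on $P\oplus M$ by
\[ R_0=q(p)-4\ell(w)^2,\qquad R=pw-2\ell(w)w+\omega(w)\sigma,\qquad
R_1=\la w,w\ra. \]

We first show that the image of $\varphi$ is a hypersurface. The operator
$A=\sum p_i\otimes p_i$ fixes $\sigma\otimes\sigma$. Hence
$A(p\sigma\otimes\sigma)=2\sigma\otimes p\sigma-p\sigma\otimes\sigma$ and
$A^2(p\sigma\otimes\sigma)=5p\sigma\otimes\sigma-4\sigma\otimes p\sigma$.
Put $\Theta(w,v)=\sum_{i,j}\la w,p_ip_jv\ra p_ip_j\sigma$. Modulo
$\C\sigma$ we have
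\[ \Theta(\sigma,v)\equiv0,\quad\Theta(w,p\sigma)\equiv-4\ell(w)p\sigma,
\quad\Theta(w,w)\equiv0,\quad\Theta(w,pw)\equiv-2p\,\omega(w)\sigma. \]
The first two follow from the formulas for $A$. The last two hold because
products of two or three orthogonal vectors are skew-symmetric. It follows
that
\[ (p+2\ell(w))R+\tfrac12\Theta(w,R)\equiv R_0w. \]
A direct expansion also gives $\la p'w,R\ra=(p',p)R_1$ for $p'\in U$.

Near a point $(p,0)$ with $q(p)\neq0$, take $p$ and $y=R/R_0$ as
coordinates. For fixed small $y$, the first identity determines $w$ modulo
$\sigma$ as a linear function of $p$. The second then shows that
$(p',p)R_1/R_0$ is linear in $p$ for every $p'\in U$. As $\dim U\geq2$, the
quotient $R_1/R_0$ depends on $y$ alone. Expanding, we find
\[ R_1/R_0=\la y,y\ra+2\la\omega(y)y,\sigma\ra+O(|y|^4). \]
So the closure $Z$ of the image of $\varphi$ is a cone of dimension $m+1$.

If $Z$ were a quadric, the cubic term above would be divisible by
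$\la y,y\ra$. Since $M$ is irreducible, we would have $\omega(y)y=0$
whenever $\la y,y\ra=0$. A general such $y$ would then be annihilated by a
null vector. But the spinors with this property form a set of dimension at
most $\delta-2+m/2$, which is less than $m-1$ for $\delta\geq17$. Hence
$\deg Z\geq3$.

Let $X$ be the projective closure of
$\{(v,\varphi(v)+\zeta):v\in P\oplus M,\ \zeta\in Z\}$, and let $F$ be the
closure of the graph of $\varphi$. The hypersurface $X$ has multiplicity
$\deg Z$ along $F$, and $F$ spans the ambient space. So $X$ is not a cubic,
since the triple points of a cubic form a proper linear subspace.

It remains to find the type of $X$. Take $\zeta$ near $(1,0,0)$ on the
above branch of $Z$, with tangent hyperplane $\eta=0$. The quadratic form
$\eta\varphi$ has rank at least $m$, and is singular along the
$\delta$-dimensional local fibre of $\varphi$ over $\C\zeta$. So its kernel
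is a $\delta$-dimensional space $P_\zeta$, on which $\varphi$ is $\zeta$
times a non-degenerate quadratic form. The tangent hyperplane to $X$ at
$(v,\varphi(v)+\zeta)$ consists of the points $(v',\zeta')$ with
\[ \eta(\zeta')-2\eta\varphi(v,v')+\eta\varphi(v)=0. \]
Locally it depends exactly on the line $\C\zeta$ and on $v$ modulo
$P_\zeta$. Thus $X$ has Gauss rank $2m$, and its Gauss fibres are the sets
\[ \{(v+p,\ \varphi(v+p)+t\zeta):p\in P_\zeta,\ t\in\C\}. \]
In such a fibre, $t=0$ is a quadric of rank $\delta+2$ contained in $F$.
Its points lie on $m$-dimensional families of fibres, so it is the focal
hypersurface, counted $m$ times. Finally $\dim X-\dim F=m+1$. So $X$ is
extremal of type $(r(\rho),\rho)$.
\end{ex}

\end{document}
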